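# A preconditioner for the primal DPG method that is uniform in the mesh, the polynomial degrees and the coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a block-diagonal preconditioner for the primal discontinuous Petrov–Galerkin (DPG) discretization of $-\operatorname{div}(\kappa\nabla u)=f$, on simplicial and hexahedral meshes in any dimension. The condition number is bounded independently of the mesh size, the trial and test degrees, and the piecewise constant coefficient $\kappa$, which is arbitrary. Nothing is assumed about inf-sup constants or inner solvers, and the cost is nearly linear in the number of elements. We also prove that, on simplices with fixed test enrichment, the DPG inf-sup constant tends to zero as the degree grows. Preconditioning the natural trial norm therefore cannot give a degree-uniform bound.

## 1. Known results and what is new

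Barker, Dobrev, Gopalakrishnan and Kolev [1, Theorem 6.1] precondition the matrix $A$ of the primal DPG method [2] by an $H^1$ solver and an interface $H(\operatorname{div})$ solver. Their bound depends on the constants in four hypotheses:

1. $c_1\|x\|_X^2\le x^TAx\le c_2\|x\|_X^2$. Here $\|(u,q)\|_X^2=\|u\|_{H^1}^2+\|q\|_Q^2$, and $\|q\|_Q$ is the least $H(\operatorname{div})$ norm of an extension of the flux $q$.
2. The norm $\|\cdot\|_Q$ is equivalent to a discrete extension norm.
3. There is a stable Hiptmair–Xu decomposition with a point smoother.
4. Algebraic multigrid preconditions the $H^1$ block uniformly.

They prove (2) uniformly in the mesh size $h$ and the degree $p$ on tetrahedra. The results behind (1) and (3), see [3, 4], are for fixed degree, and (4) is assumed. Coefficient jumps are not covered. In their experiments a contrast of $10^6$ raises the iteration count from 9 to 119. Other DPG solvers appear in [5, 6, 7]. I know of no DPG preconditioner proved to be uniform in the degree, or in an arbitrary coefficient.

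For the conforming Galerkin method, vertex-patch decompositions are known to be uniform in the degree [8, 9, 10]. Li and Zheng [11] obtain uniformity in both degree and contrast under quasi-monotonicity-type conditions or for fitted interfaces. Spectral coarse spaces [12] allow arbitrary coefficients, with a coarse dimension determined by local eigenproblems.

Related to hypothesis (1), Ding and Li [13] construct uniformly bounded moment-preserving operators on triangles when the enrichment is *proportional* to the degree. The practical DPG method uses a *fixed* enrichment.

This paper proves four results.

- **Theorem 1** gives an unconditional condition number bound, uniform in the mesh size, all degrees and the coefficient. The two coarse problems have one unknown per element. For uniform degree, the proof also removes the quasi-monotonicity condition from the conforming result.
- **Theorem 2** gives the same bound without exact coarse solves, at a cost independent of the coefficient.
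- **Theorem 3** shows that for $\kappa=1$ the solvers of [1] are needed only at the lowest order. Adding vertex patches then gives a bound uniform in all degrees.
- **Theorem 4** shows that hypothesis (1) fails to be uniform in $p$ for every fixed enrichment.

The main new tool is a localization of fluxes that is stable in the *discrete* dual norm (Proposition 8).

## 2. Setting and results

### The method

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a Lipschitz polyhedral domain of diameter at most $\ell$. Let $\mathcal T$ be a conforming mesh of $N\ge2$ closed elements $K=\Phi_K(\hat K)$ with diameters $h_K$. Either $\hat K$ is the unit simplex and all $\Phi_K$ are affine, or $\hat K$ is the unit cube and all $\Phi_K$ are multilinear. Parametrizations of a shared face differ by an affine map.

We assume shape regularity: each $h_K^{-1}\Phi_K$ is bi-Lipschitz with constant $\sigma$. The elements at a vertex $a$ are then boundedly many and of comparable size. Their union is $\omega_a$, and $\lambda_a$ is the hat function of $a$.

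On a simplex, $P_n$ denotes polynomials of total degree at most $n$. On a cube it denotes degree at most $n$ in each variable. We use three spaces.

- $U\subset H_0^1(\Omega)$ consists of functions with pullbacks in $P_p$, where $p\ge1$.
- $Q$ consists of fluxes $q=(q_F)$ on the oriented facets, such that $q_F\,dS$ pulls back to a density in $P_k$, where $k\ge0$. These are the normal traces of Raviart–Thomas fields.
- $Y$ consists of discontinuous functions with pullbacks in $P_r$.

Throughout,
$$r\ge p,\qquad r\ge k+d\ \text{ on simplices},\qquad r\ge k+2\ \text{ on cubes}.$$
This includes the standard choice $k=p-1$, $r=p+d-1$. We write $U^1$ and $Q^0$ for the spaces with $p=1$ and $k=0$.

Let $\kappa|_K=\kappa_K>0$ be arbitrary, and let $0<\mu\le\min_K\kappa_K$. Let $\langle q,v\rangle_K$ be the integral of $qv$ over $\partial K$, with signs given by the outward orientation. Put
$$b((u,q),v)=\sum_K\big(\kappa_K(\nabla u,\nabla v)_K+\langle q,v\rangle_K\big),\qquad
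\|v\|_Y^2=\sum_K\big(\kappa_K\|\nabla v\|_K^2+\mu\|v\|_K^2\big).$$
For a symmetric matrix $X$ write $X(x)=x^TXx$. The DPG matrix is defined by
$$A(x)=\sup_{0\ne v\in Y}\frac{b(x,v)^2}{\|v\|_Y^2},\qquad x\in U\times Q.$$
For $\kappa=\mu=1$ this is exactly the matrix of [1]. For variable $\kappa$, the weight $\kappa$ in the test norm is part of our setting.

Matrix inequalities are inequalities of quadratic forms. Unless stated otherwise, **the constants in $\lesssim$ and $\simeq$ depend only on $d$, $\sigma$ and $\ell$.**

### The preconditioner

Put $\|v\|_{1,K}^2=\|\nabla v\|_K^2+h_K^{-2}\|v\|_K^2$ and
$$G(u)=\sum_K\kappa_K\|\nabla u\|_K^2,\qquad A_1(q)=A((0,q)),\qquad
M(q)=\sum_K\sup_{0\ne v\in Y|_K}\frac{\langle q,v\rangle_K^2}{\kappa_K\|v\|_{1,K}^2}.$$
The form $M$ is positive definite, as one sees by testing with facet bubbles times $P_k$.

Let $U_a\subset U$ consist of the functions supported in $\omega_a$. Let $Q_a\subset Q$ consist of the fluxes supported on facets containing $a$. We write $G_a^{-1}$, $M_a^{-1}$ and $A_{1,a}^{-1}$ for the inverses of the restrictions to these subspaces, extended by zero.

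*The flux block.* Define $D:Q\to\mathbb R^{\mathcal T}$ by $(Dq)_K=\langle q,1\rangle_K$, and let $W=\operatorname{diag}(1/(\mu|K|))$. Set
$$S=\sum_aM_a^{-1},\qquad Z=W^{-1}+DSD^T,\qquad B_Q=S-SD^TZ^{-1}DS.$$

*The potential block.* Let $V_a$ be the space of continuous piecewise $P_p$ functions on $\omega_a$ that vanish on those facets of $\partial\Omega$ which contain $a$. For $c\in\mathbb R^{\mathcal T}$, let $w_a(c)$ be the minimizer in
$$C_a(c)=\min_{w\in V_a}\sum_{K\ni a}\kappa_K\|w-c_K\|_{1,K}^2.$$
It depends linearly on $c$. Let $R$ be the elementwise projection from degree $p+1$ onto degree $p$ constructed in Section 3. Set
$$C=\sum_aC_a,\qquad Jc=\sum_aR(\lambda_aw_a(c)),\qquad B_U=\sum_aG_a^{-1}+JC^{-1}J^T.$$

Both $C$ and $Z$ are $N\times N$ matrices with boundedly many nonzero entries per row.

### The results

**Theorem 1.** We have $B_U^{-1}\simeq G$, $B_Q^{-1}\simeq A_1$, and
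$$\operatorname{diag}(B_U,B_Q)^{-1}\simeq A.$$
Thus the condition number of the preconditioned system is bounded independently of the element sizes and of $N,p,k,r,\kappa,\mu$.

**Theorem 2.** Let $\nu=\max(p,k+1)$. From the element matrices, a randomized algorithm builds a symmetric linear operator $\tilde B$ such that $\tilde B^{-1}\simeq A$ with probability $1-1/\operatorname{poly}(N)$. In exact arithmetic, the expected setup cost is $O(Nr^{3d}+N\log^3N)$, and the expected cost of one application is
$$O\big(N\nu^{2d}+\nu^{d+1}N\log^3N\,\log(N\nu)\big).$$

For $k=p-1$, the term $N\nu^{2d}$ is proportional to the number of entries in the element matrices of $A$.

**Theorem 3.** Let $\kappa=\mu=1$. Let $B^o$ be spectrally equivalent to the inverse $H^1$ Gram matrix on $U^1$. Let $B^f$, acting on $Q^0$, be spectrally equivalent to the inverse $H(\operatorname{div})$ Gram matrix of the lowest-order Raviart–Thomas space. Then
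$$\operatorname{diag}\Big(B^o+\sum_aG_a^{-1},\ \ B^f+\sum_aA_{1,a}^{-1}\Big)^{-1}\simeq A,$$
with constants that depend in addition only on these two lowest-order equivalences.

**Theorem 4.** Fix a simplicial mesh and let $\kappa=\mu=1$. For all large $k$ and all admissible $p,r$, the best constant in hypothesis (1) satisfies
$$c_1\lesssim\frac{r-k}{\log k}.$$
Every preconditioner whose inverse is uniformly equivalent to $\|\cdot\|_X^2$ gives a condition number $\gtrsim(\log k)/(r-k)$. The squared norm of every Fortin operator obeys the same lower bound. Here the constants may depend on the mesh.

In particular, on tetrahedra with fixed enrichment, the block preconditioner of [1, Theorem 6.1] with exact block solves has unbounded condition number as $p\to\infty$.

## 3. Polynomial estimates

Constants in this section depend only on $d$. Let $T$ be the unit simplex in $\mathbb R^m$, $1\le m\le d$, with vertices $a_i$, barycentric coordinates $\lambda_i$ and centroid $\bar x$. Results on $T$ transfer affinely to the faces of the reference simplex. Unlabelled norms are $L^2$ norms.

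Put $P_j=\{0\}$ for $j<0$. Call $\mathcal V_j=P_j\cap P_{j-1}^\perp$ the $j$-th *layer*. Let $\pi_j$ and $\Pi_j$ be the $L^2$ projections onto $\mathcal V_j$ and $P_j$.

With $\partial_{ij}=(a_i-a_j)\cdot\nabla$, define
$$\mathcal L=\sum_{i<j}\lambda_i\lambda_j\partial_{ij}^2=\sum_{i=1}^mx_i\partial_i^2-\sum_{i,j=1}^mx_ix_j\partial_i\partial_j,$$
$$\mathcal L_0=\sum_{i<j}\partial_{ij}\lambda_i\lambda_j\partial_{ij}=\mathcal L-(m+1)(x-\bar x)\cdot\nabla.$$
These are the classical Jacobi operators with parameters $-1$ and $0$; see [14]. On $P_j/P_{j-1}$ they act as $-j(j-1)$ and $-j(j+m)$. The operator $\mathcal L_0$ is symmetric, because each field $\lambda_i\lambda_j(a_i-a_j)$ is tangent to $\partial T$. Hence $\mathcal L_0=-j(j+m)$ on $\mathcal V_j$.

Integration by parts gives
$$(\mathcal Lw,z)=(w,\mathcal L^*z)+(m+1)\int_{\partial T}(x-\bar x)\cdot\mathbf n\;wz,\tag{3.1}$$
where $\mathcal L^*z=\mathcal L_0z-(m+1)\operatorname{div}((x-\bar x)z)$. On $P_j/P_{j-1}$, the operator $\mathcal L^*$ acts as $-(j+m)(j+m+1)$.

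**Lemma 5.** Let $w\in\mathcal V_j$.

(a) $\|w\|_{\partial T}^2\lesssim(j+1)\|w\|^2$.

(b) If $i<j$ and $\xi$ is an affine vector field with $|\xi|\lesssim1$ on $T$, then $\|\pi_i(\xi\cdot\nabla w)\|\lesssim j\|w\|$.

(c) For $s\in\{\frac12,1\}$ and $v\in H^s(T)$, we have $\sum_j(j+1)^{2s}\|\pi_jv\|^2\lesssim\|v\|_{H^s(T)}^2$.

*Proof.* (a) This is known; see [13] for triangles. Since $(x-\bar x)\cdot\nabla w-jw\in P_{j-1}$, the divergence theorem gives
$$\int_{\partial T}(x-\bar x)\cdot\mathbf n\,w^2=(m+2j)\|w\|^2.$$
The weight on the left is a positive constant on each facet.

(b) For $z\in\mathcal V_i$ we have $\operatorname{div}(\xi z)\in P_i$, which is orthogonal to $w$. So $(\xi\cdot\nabla w,z)=\int_{\partial T}\xi\cdot\mathbf n\,wz$. Apply (a) to $w$ and $z$.

(c) For polynomials, $\sum_jj(j+m)\|\pi_jv\|^2=-(\mathcal L_0v,v)\lesssim\|\nabla v\|^2$. Conclude by density and by interpolation with $L^2$. ∎

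We also use the standard inverse inequalities for $v\in P_n$ on a simplex or cube of dimension $m$, where $a$ is a vertex:
$$\|v\|_{\partial T}\lesssim(n+1)\|v\|,\qquad |v(a)|\lesssim(n+1)^m\|v\|,\qquad\|\nabla v\|\lesssim n^2\|v\|.\tag{3.2}$$

### Lowering the degree by one

Let $n\ge2$ and $\mathcal W_n(T)=\{w\in P_n:\mathcal Lw=-n(n-1)w\}$. The operator $\mathcal L+n(n-1)$ maps $P_n$ into $P_{n-1}$ and is invertible on $P_{n-1}$. Therefore $P_n=P_{n-1}\oplus\mathcal W_n$. Let $R_n:P_n\to P_{n-1}$ be the corresponding projection. It is affinely invariant and does not depend on the numbering of the vertices.

**Lemma 6.**

(a) $R_n$ commutes with restriction to faces and preserves vertex values.

(b) If $w\in\mathcal W_n$, then $w\perp P_{n-m-2}$ and $\partial_lw\perp P_{n-m-1}$ for all $l$.

(c) $\|R_nv\|\lesssim\|v\|$ and $\|\nabla R_nv\|\lesssim\|\nabla v\|$ for all $v\in P_n$.

*Proof.* (a) On a face $f$, the term $\lambda_i\lambda_j\partial_{ij}^2$ vanishes unless $a_i,a_j\in f$. So $\mathcal L$ restricts to the corresponding operator of $f$, and $\mathcal W_n(T)|_f\subset\mathcal W_n(f)$. At a vertex all terms vanish, so members of $\mathcal W_n$ vanish there.

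(b) We use induction on $m$. The restriction of $w$ to each facet is orthogonal to $P_{n-m-1}$. For $m=1$ this holds because the restriction is zero, and for $m>1$ it follows from (a) and the induction hypothesis. Thus (3.1) gives
$$(w,(\mathcal L^*+n(n-1))z)=0\qquad\text{for all }z\in P_{n-m-2}.$$
The operator $\mathcal L^*+n(n-1)$ is invertible on $P_{n-m-2}$, since $(j+m)(j+m+1)<n(n-1)$ for $j\le n-m-2$. Hence $w\perp P_{n-m-2}$. For $z\in P_{n-m-1}$ we then get
$$(\partial_lw,z)=\int_{\partial T}wz\,\mathbf n_l-(w,\partial_lz)=0.$$

(c) Let $w=v-R_nv\in\mathcal W_n$. Consider two cases:

- $g=w$, with $n'=n$ and $\eta_j=j(j-1)$;
- $g=\partial_lw$, with $n'=n-1$ and $\eta_j=j(j+1)$.

Direct differentiation gives $\partial_l\mathcal L=(\mathcal L+\partial_l-2x\cdot\nabla)\partial_l$. So in both cases
$$(\mathcal L_0+\xi\cdot\nabla)g=-\eta_{n'}g,$$
where $\xi$ is an affine field independent of $n$, and the operator on the left acts on $P_j/P_{j-1}$ as $-\eta_j$. Applying $\pi_i$ yields
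$$(\eta_i-\eta_{n'})\,\pi_ig=\sum_{i<j\le n'}\pi_i(\xi\cdot\nabla\pi_jg).$$
For $i<n'$ we have $\eta_{n'}-\eta_i\ge2(n-1)\ge n$. Lemma 5(b) therefore gives
$$\|\pi_ig\|\lesssim\sum_{i<j\le n'}\|\pi_jg\|.$$
By (b), $g$ lies in the top $m+2$ layers of $P_{n'}$. Applying the last inequality at most $m+1$ times gives $\|g\|\lesssim\|\pi_{n'}g\|$. Finally, $\pi_nw=\pi_nv$ and $\pi_{n-1}\partial_lw=\pi_{n-1}\partial_lv$. ∎

On the cube, define $R_n$ as the tensor product of the one-dimensional operators. Properties (a) and (c) carry over by tensorization.

The operator $R$ of Section 2 is $R_{p+1}$, applied to the pullback on each element. By (a), it preserves continuity and preserves vanishing on any face.

### Lifting a single layer

Let $\beta=\lambda_0\cdots\lambda_m$ be the bubble of $T$. The map $\psi\mapsto\Pi_k(\beta\psi)$ is positive definite on $P_k$, and hence invertible.

**Lemma 7.** Let $g\in\mathcal V_k$, and let $\zeta\in\beta P_k$ satisfy $\Pi_k\zeta=g$. Then $\|\zeta\|\lesssim\|g\|$ and $\|\nabla\zeta\|\lesssim(k+1)\|g\|$.

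*Proof.* Put $n=k+m+1$. By Lemma 6(a), $R_n\zeta$ vanishes on $\partial T$, so it lies in $\beta P_{k-1}$. Since $\zeta\perp P_{k-1}$, Lemma 6(b) shows that $R_n\zeta\perp P_{k-1}$. Hence $R_n\zeta=0$, that is, $\zeta\in\mathcal W_n$.

Write $\zeta=\sum_{j=k}^n\zeta_j$ with $\zeta_j\in\mathcal V_j$, so that $\zeta_k=g$. For $i>k$, apply (3.1) with $w=\zeta$ and $z=\zeta_i$. The boundary term vanishes, and we obtain
$$\big[n(n-1)-(i+m)(i+m+1)\big]\|\zeta_i\|^2=(m+1)\sum_{k\le j<i}(\zeta_j,(x-\bar x)\cdot\nabla\zeta_i).$$
The bracket is at most $-2n$. So Lemma 5(b) gives $\|\zeta_i\|\lesssim\sum_{k\le j<i}\|\zeta_j\|$. After $m+1$ steps we have $\|\zeta\|\lesssim\|g\|$.

By Lemma 6(b), $\partial_l\zeta=\sum_{k<i<j\le n}\pi_i\partial_l\zeta_j$. This sum has boundedly many terms. By Lemma 5(b), each has norm $\lesssim n\|\zeta\|$. ∎

### Localizing a flux

For $q$ piecewise in $P_k$ on $\partial\hat K$, define the discrete dual norm
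$$\|q\|_*=\sup_{0\ne v\in P_r(\hat K)}\frac{\int_{\partial\hat K}qv}{\|v\|_{H^1(\hat K)}}.$$
For a vertex $a$, define $\Theta_aq=\Pi_k(\lambda_aq)$ facet by facet. Then $\sum_a\Theta_aq=q$, and $\Theta_aq$ vanishes on facets that do not contain $a$.

**Proposition 8.** $\|\Theta_aq\|_*\lesssim\|q\|_*$, uniformly in $k$ and $r$.

*Proof.* Given $v\in P_r(\hat K)$, we construct $\tilde v\in P_r(\hat K)$ such that
$$\|\tilde v\|_{H^1}\lesssim\|v\|_{H^1},\qquad\Pi_k\tilde v=\Pi_k(\lambda_a\Pi_kv)\quad\text{on every facet},\tag{3.3}$$
where the projections are those of the facet. This suffices, because then $\int_{\partial\hat K}(\Theta_aq)v=\int_{\partial\hat K}q\tilde v$.

For an affine function $\lambda$ on a simplex or interval, $\lambda\mathcal V_j\perp P_{j-2}$. Therefore
$$\Pi_k(\lambda\Pi_kv)=\Pi_k(\lambda v)-g,\qquad g:=\Pi_k(\lambda\pi_{k+1}v)\in\mathcal V_k.\tag{3.4}$$

*Simplices.* For each facet $F$, let $g_F$ be given by (3.4) on $F$ with $\lambda=\lambda_a$. Lemma 5(c) and the trace theorem give
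$$\|g_F\|_F\lesssim(k+1)^{-1/2}\|v\|_{H^1(\hat K)}.$$
Let $\zeta_F\in P_n(F)$, with $n=k+d$, be the lifting of $g_F$ from Lemma 7.

Let $o$ be the vertex opposite $F$. Extend any $\zeta\in P_n(F)$ homogeneously:
$$(\mathcal E_F\zeta)(o+s(y-o))=s^n\zeta(y),\qquad y\in F,\quad 0\le s\le1.$$
This is a polynomial of degree at most $n\le r$. If $\zeta$ vanishes on $\partial F$, the extension vanishes on the other facets. Its gradient is $\lesssim s^{n-1}(n|\zeta(y)|+|\nabla\zeta(y)|)$. Integrating in $s$ gives
$$\|\mathcal E_F\zeta_F\|_{H^1}\lesssim n^{-1/2}\big(n\|\zeta_F\|_F+\|\nabla\zeta_F\|_F\big)\lesssim n^{1/2}\|g_F\|_F\lesssim\|v\|_{H^1}.$$

Set
$$\tilde v=R_{r+1}(\lambda_av)-\sum_F\mathcal E_F\zeta_F.$$
By Lemma 6(a,b), $R_{r+1}$ preserves facet moments up to degree $r-d\ge k$. Now (3.3) follows from (3.4) and Lemma 6(c).

*Cubes.* For $\lambda\in\{x,1-x\}$ and $v\in P_r(0,1)$, let $\zeta\in P_{k+2}$ be the lifting from Lemma 7 of the function $g$ in (3.4). Put $\tau_\lambda v=R_{r+1}(\lambda v)-\zeta\in P_r$.

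By Lemmas 5(c), 6 and 7, $\tau_\lambda$ is uniformly bounded in $L^2$ and in $H^1$. The function $\tau_\lambda v$ equals $\lambda v$ at both endpoints. Since $r-2\ge k$, it also satisfies $\Pi_k\tau_\lambda v=\Pi_k(\lambda\Pi_kv)$. The function $\lambda_a$ is a product of $d$ such factors $\lambda$, and the tensor product of the corresponding operators $\tau_\lambda$ gives (3.3). ∎

The next, cruder estimate is used only for the coarse problems.

**Lemma 9.** For each facet $F$ of $\hat K$, we have $\big|\int_Fq\big|\lesssim(k+1)^{d+1}\|q\|_*$.

*Proof.* Let $\psi\in P_k(T)$ and $T_t=\{\min_i\lambda_i\ge t\}$. Apply the first inequality of (3.2) on $T_t$, and integrate over $0<t<\epsilon=\epsilon_0(k+1)^{-2}$. For a small fixed $\epsilon_0$ this gives $\|\psi\|^2_{T\setminus T_\epsilon}\le\frac12\|\psi\|^2$. Since $\beta\gtrsim\epsilon^m$ on $T_\epsilon$, we get
$$\|\psi\|^2\lesssim(k+1)^{2m}\int_T\beta\psi^2.$$
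Now choose $\psi$ with $\Pi_k(\beta\psi)=1$. Then $\int\beta\psi^2=\int\psi\lesssim\|\psi\|$, and so
$$\|\beta\psi\|^2\le\int\beta\psi^2\lesssim(k+1)^{2m}.$$

On the simplex take $m=d-1$ and $v=\mathcal E_F(\beta\psi)$. On the cube, with $F=\{x_1=1\}$, take $m=1$ and $v=x_1\prod_{i\ge2}(\beta\psi)(x_i)$. In both cases $v\in P_r$, $\int_{\partial\hat K}qv=\int_Fq$ and $\|v\|\lesssim(k+1)^{d-1}$. The degree of $v$ is at most $k+d$, so (3.2) gives $\|v\|_{H^1}\lesssim(k+1)^{d+1}$. ∎

## 4. Proof of Theorem 1

We use the standard additive Schwarz identity. If the matrices $X_i$ are positive definite and the ranges of the maps $E_i$ span the space, then
$$\Big(\sum_iE_iX_i^{-1}E_i^T\Big)^{-1}(x)=\min\Big\{\sum_iX_i(x_i):\sum_iE_ix_i=x\Big\}.\tag{4.1}$$

### Step 1: decoupling without an inf-sup condition

By Cauchy–Schwarz, $A((u,0))\le G(u)$. Hence $A((u,q))\le2G(u)+2A_1(q)$.

Conversely, $U\subset Y$, so we may test with $v=u$. The flux terms cancel, because $u$ is continuous and vanishes on $\partial\Omega$. Thus $b((u,q),u)=G(u)$. Friedrichs' inequality and $\mu\le\min\kappa$ give $\|u\|_Y^2\le(1+\ell^2)G(u)$. It follows that
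$$G(u)\le(1+\ell^2)A((u,q)),\qquad A_1(q)\le2A((u,q))+2G(u).$$
Therefore
$$A\simeq\operatorname{diag}(G,A_1).\tag{4.2}$$

### Step 2: the flux block

Split $Y|_K$ into constants and functions of mean zero. This splitting is orthogonal for both $\|\cdot\|_Y^2$ and $\kappa_K\|\cdot\|_{1,K}^2$, so both dual norms split.

On functions of mean zero, both forms are equivalent to $\kappa_K\|\nabla v\|_K^2$. This follows from Poincaré's inequality and $\mu h_K^2\le\ell^2\kappa_K$. The constants contribute $(Dq)_K^2/(\mu|K|)$ to $A_1(q)$, and at most $\ell^2$ times this amount to $M(q)$. Hence
$$A_1\simeq M+D^TWD.\tag{4.3}$$

Put $\gamma_K=\kappa_Kh_K^{d-2}$, and let $\hat q_K$ be the signed pullback of $q$ to $\partial\hat K$. Scaling gives
$$M(q)\simeq\sum_K\gamma_K^{-1}\|\hat q_K\|_*^2.\tag{4.4}$$
The operator $\Theta_a$ acts facet by facet and is affinely invariant, so it defines a map $Q\to Q_a$. Proposition 8 holds on each element separately, so the weights $\gamma_K$ do not affect its constant. Thus
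$$\sum_aM(\Theta_aq)\lesssim M(q).\tag{4.5}$$

Each element has at most $2^d$ vertices. So $M(\sum_aq_a)\le2^d\sum_aM(q_a)$ for any $q_a\in Q_a$. By (4.1), $S^{-1}\simeq M$. The Woodbury identity and (4.3) now give
$$B_Q^{-1}=S^{-1}+D^TWD\simeq A_1.\tag{4.6}$$

### Step 3: the potential block

We multiply by a hat function and then lower the degree, as Pavarino [8] did for tensor-product elements. The coarse space glues local minimizers by a partition of unity, in the spirit of [12].

If $C(c)=0$, then $c$ is constant on each patch and zero on boundary patches. So $c=0$, and $C$ is positive definite.

For $w\in V_a$, the zero extension of $\lambda_aw$ is continuous and vanishes on $\partial\Omega$. Hence $R(\lambda_aw)\in U_a$. Lemma 6(c) and scaling give, for any $w$ of degree $p$ on $K$,
$$\|R(\lambda_aw)\|_{1,K}\lesssim\|w\|_{1,K}.\tag{4.7}$$

On $K$ we have
$$Jc-c_K=\sum_{a\in K}R\big(\lambda_a(w_a(c)-c_K)\big).$$
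So (4.7) gives $G(Jc)\lesssim C(c)$. By finite overlap,
$$G\Big(Jc+\sum_au_a\Big)\lesssim C(c)+\sum_aG(u_a)\qquad\text{for all }c\text{ and all }u_a\in U_a.$$

Conversely, given $u\in U$, let $c_K$ be its mean on $K$. Taking $w=u|_{\omega_a}$ in the definition of $C_a$, and applying Poincaré's inequality on each element, we obtain
$$C_a(c)\le\sum_{K\ni a}\kappa_K\|u-c_K\|_{1,K}^2\lesssim\sum_{K\ni a}\kappa_K\|\nabla u\|_K^2.$$
Set $u_a=R\big(\lambda_a(u-w_a(c))\big)\in U_a$. Then $Jc+\sum_au_a=Ru=u$. By (4.7),
$$G(u_a)\lesssim\sum_{K\ni a}\kappa_K\|u-c_K\|_{1,K}^2+C_a(c).$$
Summing over $a$ gives $C(c)+\sum_aG(u_a)\lesssim G(u)$.

By (4.1), $B_U^{-1}\simeq G$. Together with (4.2) and (4.6), this proves Theorem 1. ∎

## 5. Proof of Theorem 2

The local operators, together with $C$, $Z$ and $J$, can be built in $O(Nr^{3d})$ operations and applied in $O(N\nu^{2d})$ operations. It remains to replace $C^{-1}$ and $Z^{-1}$.

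### Comparison with graph Laplacians

For a boundary vertex $a$, put $c_a^*=0$. For an interior vertex, put $c_a^*=c_{K(a)}$, where $K(a)$ maximizes $\gamma_K$ over the patch. Define
$$L_U(c)=\sum_a\sum_{K\ni a}\gamma_K(c_K-c_a^*)^2.$$
Taking the constant $w=c_a^*$ in the definition of $C_a$ shows that $C\lesssim L_U$.

For $w=w_a(c)$, the second inequality of (3.2) gives
$$\sum_{K\ni a}\gamma_K(c_K-w(a))^2\lesssim p^{2d}C_a(c).$$
At a boundary vertex, $w(a)=c_a^*=0$. At an interior vertex,
$$\gamma_K(c_K-c_a^*)^2\le2\gamma_K(c_K-w(a))^2+2\gamma_{K(a)}(c_{K(a)}-w(a))^2.$$
Hence
$$C\lesssim L_U\lesssim p^{2d}C.\tag{5.1}$$

Next put $\phi_F=\int_Fq$ and $\rho_F=\sum_{K\supset F}\gamma_K^{-1}$. By (4.4) and Lemma 9,
$$\sum_F\rho_F\phi_F^2\lesssim\nu^{2d+2}M(q)\qquad(q\in Q).$$
Lemma 9 with $k=0$ and the trace theorem give
$$M(q)\simeq\sum_F\rho_F\phi_F^2\qquad(q\in Q^0).\tag{5.2}$$

We have $c^TDq=\sum_F[c]_F\phi_F$, where $[c]_F$ is the oriented jump and $c$ is taken to be zero outside $\Omega$. Also $(DSD^T)(c)\simeq\sup_q(c^TDq)^2/M(q)$. Consequently
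$$L_Q\lesssim Z\lesssim\nu^{2d+2}L_Q,\qquad L_Q(c):=\sum_K\mu|K|c_K^2+\sum_F\rho_F^{-1}[c]_F^2.\tag{5.3}$$

Both $L_U$ and $L_Q$ are Laplacians of connected weighted graphs with $O(N)$ edges. The nodes are the elements and one ground node, where $c=0$.

We use the following theorem of Kyng and Sachdeva [15, Theorem 1.1]. Given an $n\times n$ Laplacian $L$ with $m$ nonzero entries, one can compute in expected time $O(m\log^3n)$ a Cholesky factorization, of size $O(m\log^3n)$, of a matrix $L'$ that satisfies $\frac12L\le L'\le\frac32L$ with probability $1-1/\operatorname{poly}(n)$.

Let $X\in\{C,Z\}$. Apply Chebyshev iteration to $X$, preconditioned by the factorization for $L_U$ or $L_Q$. By (5.1) and (5.3), after $O(\nu^{d+1}\log(2/\varepsilon))$ steps and a rescaling we obtain a symmetric linear operator $X_\varepsilon^{-1}$ with
$$(1-\varepsilon)X^{-1}\le X_\varepsilon^{-1}\le X^{-1}.$$
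Each step costs $O(N\log^3N)$. In $B_U$ it suffices to replace $C^{-1}$ by $C_{1/2}^{-1}$.

### The subtraction in $B_Q$

The formula for $B_Q$ involves cancellation. To make the required accuracy independent of $\kappa$, we correct the residual along a spanning tree.

On $Q\times\mathbb R^{\mathcal T}$ put
$$\hat S=\operatorname{diag}(S,W^{-1}),\qquad\hat D(q,y)=Dq-y.$$
Then $Z=\hat D\hat S\hat D^T$, and so $Z^{-1}(\hat Dx)\le\hat S^{-1}(x)$ for all $x$.

Following Vaidya's idea, take a maximum-weight spanning tree of the graph of $L_Q$, with Laplacian $L_{\rm tree}$. The ends of any edge are joined by a path of at most $N$ tree edges, each of at least the same weight. Cauchy–Schwarz therefore gives $L_Q\lesssim N^2L_{\rm tree}$.

Flows on this graph are the members of $Q^0\times\mathbb R^{\mathcal T}$, and $\hat D$ is their divergence. Let $Hf$ be the flow on the tree with $\hat DHf=f$. Both $H$ and $H^T$ can be applied in $O(N)$ operations. The energy $\sum_F\rho_F\phi_F^2+W(y)$ of $Hf$ equals $L_{\rm tree}^{-1}(f)$. By (5.2) and (5.3),
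$$\hat S^{-1}(Hf)\lesssim L_{\rm tree}^{-1}(f)\lesssim N^2\nu^{2d+2}Z^{-1}(f).$$

Let $Ex$ be the $Q$-component of $x-H\hat Dx$. This vector lies in $\ker\hat D$, so it equals $(Ex,DEx)$. By (4.6),
$$B_Q^{-1}(Ex)=\hat S^{-1}(x-H\hat Dx)\le\Gamma\,\hat S^{-1}(x),$$
where $2\le\Gamma\lesssim N^2\nu^{2d+2}$. Equivalently, $E\hat SE^T\le\Gamma B_Q$.

Define
$$\tilde B_Q=E\big(\hat S-\hat S\hat D^TZ_\varepsilon^{-1}\hat D\hat S\big)E^T.$$
With the exact $Z^{-1}$, the middle factor has range in $\ker\hat D$. The product is then the $QQ$ block of that factor, which is $B_Q$. Replacing $Z^{-1}$ by $Z_\varepsilon^{-1}$ adds to the middle factor a matrix between $0$ and $\varepsilon\hat S$. Hence
$$B_Q\le\tilde B_Q\le(1+\varepsilon\Gamma)B_Q.$$
Taking $\varepsilon=1/\Gamma$ gives $\log(2/\varepsilon)\lesssim\log(N\nu)$. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

By (4.1), (4.2) and finite overlap, it suffices to split each block stably into a lowest-order part and patch parts. By (4.3), (5.2) and scaling, the restriction of $A_1$ to $Q^0$ is equivalent to the lowest-order $H(\operatorname{div})$ Gram matrix, uniformly in $r$.

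For $u\in U$, let $u_0\in U^1$ be its Scott–Zhang interpolant. It satisfies the standard estimate
$$\|u_0\|_{H^1}^2+\sum_K\|u-u_0\|_{1,K}^2\lesssim G(u).$$
By (4.7), the splitting $u=u_0+\sum_aR(\lambda_a(u-u_0))$ is stable.

Now let $q\in Q$. In the coordinates $\phi_F$, the restriction of $D$ to $Q_a\cap Q^0$ is a matrix of bounded size with entries $0,\pm1$. Its range contains $D\Theta_aq$, since $D$ depends only on facet integrals. There are only finitely many such matrices. Hence there is $s_a\in Q_a\cap Q^0$ with
$$Ds_a=D\Theta_aq,\qquad\sum_F\Big(\int_Fs_a\Big)^2\lesssim|D\Theta_aq|^2.$$
Let $h_a=\operatorname{diam}\omega_a$. Using (5.2), and then testing with $v=1$ in the definition of $M$, we get
$$M(s_a)\lesssim h_a^{2-d}|D\Theta_aq|^2\lesssim M(\Theta_aq).$$

Put $q_a=\Theta_aq-s_a$ and $q_0=\sum_as_a$. Then $q=q_0+\sum_aq_a$, with $Dq_a=0$ and $Dq_0=Dq$. By (4.3) and (4.5),
$$A_1(q_0)+\sum_aA_1(q_a)\lesssim M(q)+W(Dq)\lesssim A_1(q).\qquad∎$$

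## 7. Proof of Theorem 4

In this section constants may depend on the mesh.

Fix a face $e$ of dimension $d-2$. For $d=2$ it is a vertex, and $\int_e$ means evaluation. Orient all facets containing $e$ in the same sense of rotation about $e$. On each such facet define $q_F\in P_k(F)$ by
$$\int_Fq_Fw=\int_ew\qquad\text{for all }w\in P_k(F).$$
Put $q_F=0$ on all other facets.

### The discrete norm is small

An element $K\supset e$ has exactly two facets $F,F'$ containing $e$. They enter $\langle q,\cdot\rangle_K$ with opposite signs. For $v\in P_r(K)$,
$$\int_Fq_Fv=\int_e\Pi_k(v|_F)=\int_ev-\sum_{j=k+1}^r\int_e\pi_j(v|_F).$$
The terms $\int_ev$ from $F$ and $F'$ cancel. By Lemma 5(a,c) and the trace theorem, the remaining sum is bounded by a constant times
$$\sum_{j=k+1}^r(j+1)^{1/2}\|\pi_j(v|_F)\|_F\lesssim(r-k)^{1/2}\|v\|_{H^1(K)}.$$
The same holds on $F'$. Therefore
$$A_1(q)\lesssim r-k.\tag{7.1}$$

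### The continuous norm is large

Fix such an element $K$. Let $s$ and $t$ be its barycentric coordinates that vanish on $F$ and $F'$, respectively.

The slices $t=\text{const}$ of $F$ have measure proportional to $(1-t)^{d-2}$. The slice mean of any $w\in P_k(F)$ is a polynomial in $t$ of degree at most $k$. So $q_F$ is a fixed multiple of the Christoffel–Darboux kernel at $t=0$ for the weight $(1-t)^{d-2}$. By [16, (4.5.3)],
$$q_F=c_F\,(k+d-1)\,P_k^{(1,d-2)}(1-2t),$$
where $P_k^{(1,d-2)}$ is the Jacobi polynomial and $c_F>0$ does not depend on $k$.

Put $t=\sin^2(\theta/2)$ and $\chi(\theta)=\cos\big((k+\frac d2)\theta-\frac{3\pi}4\big)$. By [16, Theorem 8.21.13], uniformly for $1/k\le\theta\le\pi/2$,
$$P_k^{(1,d-2)}(\cos\theta)=\frac{\chi(\theta)+O((k\theta)^{-1})}{(\pi k)^{1/2}\,\sin^{3/2}(\theta/2)\,\cos^{d-3/2}(\theta/2)}.$$
Thus, in the variable $\theta$, the measure $q_F\,dS$ has density
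$$\varrho(\theta)\big[\chi(\theta)+O((k\theta)^{-1})\big],\qquad\varrho(\theta)\simeq(k/\theta)^{1/2}.$$

For large $k$, choose zeros $\theta_1\in[1/k,5/k]$ and $\theta_2\in[1,\pi/2]$ of $\chi$. Define a Lipschitz function on $K$ by
$$v=(k\theta)^{-1/2}\chi(\theta)\,e^{-ks/\theta}\quad\text{for }\theta_1\le\theta\le\theta_2,\qquad v=0\quad\text{otherwise}.$$
It vanishes on $F'$. Since
$$\int_{\theta_1}^{\theta_2}\frac{\chi^2}{\theta}\,d\theta=\tfrac12\log k+O(1),\qquad\int_{\theta_1}^{\theta_2}\frac{d\theta}{k\theta^2}\le1,$$
we have $|\langle q,v\rangle_K|\gtrsim\log k$ for large $k$.

On the support of $v$ we have $dt/d\theta\simeq\theta$ and $1/\theta\le k$. Hence
$$|v|+|\nabla v|\lesssim(k\theta)^{-1/2}\,\frac k\theta\,e^{-ks/(2\theta)},$$
and so
$$\|v\|_{H^1(K)}^2\lesssim\int_{\theta_1}^{\theta_2}\!\int_0^\infty\frac k{\theta^3}\,e^{-ks/\theta}\,ds\;\theta\,d\theta\lesssim\log k.$$
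Green's formula gives $|\langle q,v\rangle_K|\le\|q\|_Q\|v\|_{H^1(K)}$. Therefore $\|q\|_Q^2\gtrsim\log k$.

### Conclusion

By (7.1), the Rayleigh quotient $A(x)/\|x\|_X^2$ at $x=(0,q)$ is $\lesssim(r-k)/\log k$. This proves the bound on $c_1$.

For a fixed nonzero $q_0\in Q^0$, the quotient at $(0,q_0)$ is $\gtrsim1$, by (4.3) and (5.2). This proves the condition number bound.

Finally, let $\mathcal F$ be a Fortin operator, that is, a bounded map from the broken $H^1$ space into $Y$ with $b(x,\mathcal Fv)=b(x,v)$ for all $x\in U\times Q$. Extend the function $v$ above by zero. Then
$$|\langle q,v\rangle_K|\le A_1(q)^{1/2}\,\|\mathcal F\|\,\|v\|_{H^1(K)},$$
and so $\|\mathcal F\|^2\gtrsim(\log k)/(r-k)$. ∎
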